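\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{Galois groups of Daubechies filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orthonormal wavelet filters with $2N$ taps and $N$ vanishing
moments have algebraic coefficients, which are known in closed form for
$N\le 5$. We determine their Galois group for every $N$. It is the
wreath product $C_2\wr S_{N-1}$, unless $N$ and $2N-1$ are both squares,
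when it is $C_2\wr A_{N-1}$. It follows that the $2^{N-1}$ filters of
order $N$ are all conjugate over $\Q$, that every coefficient has degree
exactly $2^{N-1}$, and that for $N\ge 6$ no coefficient can be expressed
by radicals.
\end{abstract}

\maketitle

\section{Introduction}
A compactly supported orthonormal wavelet is specified by a finite list
of numbers, called its filter. The shortest filters with a given number
of vanishing moments were found by Daubechies~\cite{daub88}. The
standard account is~\cite{daub92}.

For $N\ge2$, a \emph{Daubechies filter of order $N$} is a polynomial
$H(z)=\sum_{j=0}^{2N-1}h_jz^j$ in $\C[z]$ such that
\begin{equation}\label{eq:filter}
 H(1)=1,\qquad (1+z)^N \mid H(z),\qquad
 H(z)H(z^{-1})+H(-z)H(-z^{-1})=1.
\end{equation}
Tables usually list the numbers $\sqrt2\,h_j$. There are $2^{N-1}$
solutions, and the extremal phase and least asymmetric filters used in
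practice are among the real ones.

Daubechies gave the coefficients in terms of square roots for $N=2,3$,
and Shann and Yen~\cite{shann} found expressions by radicals for
$N=4,5$. The expectation has been that this list is complete.
Klappenecker~\cite{klapp} observed that the relevant Galois group lies
in $C_2\wr S_{N-1}$, and verified by computer that there are no
expressions by radicals for $6\le N<100$. The system~\eqref{eq:filter}
has also been studied with Gr\"obner bases~\cite{chyzak}. As far as I
know, the question has remained open for general $N$.

Theorem~\ref{thm:group} settles it. The Galois group over $\Q$ of the
field generated by the filters of order $N$ is
\[
 G=\begin{cases}
   C_2\wr A_{N-1} & \text{if $N$ and $2N-1$ are both squares,}\\
   C_2\wr S_{N-1} & \text{otherwise.}
 \end{cases}
\]
The first case is a Pell equation, and occurs for
$N=25,\,841,\,28561,\ldots$. Theorem~\ref{thm:coeff} deduces that each
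single coefficient $h_j$ has degree $2^{N-1}$, generates all the other
coefficients of its filter, and is expressible by radicals exactly when
$N\le5$.

The filters are built from the square roots of the zeros of a truncated
binomial expansion. Filaseta, Kumchev and Pasechnik~\cite{fkp} studied
such truncations by Newton polygons at primes larger than the degree,
and Proposition~\ref{prop:large} is a case of their computation.
Irreducibility, in a range containing ours, is due to Khanduja, Khassa
and Laishram~\cite{kkl}. The Galois group is known to be symmetric when
the degree is fixed and the exponent is sufficiently
large~\cite{fm,kt}, but here the degree is $N-1$ and the exponent is only
$2N-1$. The general plan of combining ramification with theorems on
primitive groups goes back to Schur; see~\cite{coleman}.

Large primes alone do not suffice. For odd $N$ the cycle types they give
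are compatible with an imprimitive group, and for even $N$ they are
compatible with all the square roots changing sign together.
Proposition~\ref{prop:medium} describes the ramification at primes
between $N/2$ and $2N/3$, which rules out both possibilities.
Section~\ref{sec:examples} treats some small orders that lack suitable
primes. All the finite checks can be made by hand.

\subsection{Valuations and permutation groups}
We collect the results that will be quoted. For a prime $p$, extend the
$p$-adic valuation to a valuation $v$ on $\overline{\Q}$ with $v(p)=1$.
The inertia group $I_p$ preserves $v$ and acts trivially on the residue
field. The \emph{Newton polygon} of $\sum a_jX^j\in\Q[X]$ is the lower
convex hull of the points $(j,v(a_j))$. An edge of width $e$ and slope
$-m$ accounts for $e$ roots of valuation $m$. If $m$ has denominator
exactly $e$, these roots form one $I_p$-orbit, and each generates a
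totally ramified extension of $\Q_p$ of degree $e$. If all orbits of
$I_p$ on a finite set of algebraic numbers are shorter than $p$, then
wild inertia acts trivially, so $I_p$ acts through a cyclic group.

Let $\Gamma$ be a transitive permutation group of degree $d$.
\begin{enumerate}
\item[(B)] If $\Gamma$ has blocks of size $k$, then every orbit of every
subgroup has length $lm$ with $l\le k$ and $m\le d/k$. Indeed the orbit
has equally many points in each block it meets. In particular, $\Gamma$
is primitive if some such length is a prime exceeding every proper
divisor of $d$.
\item[(J)] (Jordan; see~\cite[\S3.3]{dm}.) If $\Gamma$ is primitive and
contains a $3$-cycle, or a cycle of prime length at most $d-3$, then
$\Gamma\supseteq A_d$. The same holds if $\Gamma$ is primitive, $d\ge9$,
and $\Gamma$ contains a product of two disjoint transpositions.
\item[(M)] (M\"uller~\cite[Theorem 3.3]{mueller}.) Suppose $\Gamma$ is
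primitive and contains an element with exactly two cycles, of lengths
$k\le d-k$, where $k\nmid d$. Then either $\Gamma\supseteq A_d$, or
$d=r^2$, $r\mid k$, and $\Gamma\le S_r\wr S_2$ in its product action on
$\{1,\ldots,r\}^2$.
\end{enumerate}
M\"uller lists all primitive groups containing an element with two
cycles, and $k\mid d$ in every other entry of the list. His theorem
depends on the classification of finite simple groups.

Besides Bertrand's postulate, we need two facts on primes. For $N\ge9$
there are at least three primes between $N$ and $2N$~\cite{ram}. For real
$y\ge127$ there is a prime in $(y,14y/13]$~\cite{rw}.

\section{Filters of order $N$}
Throughout, put
\[
 d=N-1,\qquad n=2N-1,\qquad
 c=\frac{n!}{(d!)^2}=n\binom{2d}{d}=N\binom{n}{d}.
\]
We use the coordinates
\[
 s=\frac{2+z+z^{-1}}{4},\qquad t=\frac{1+z}{1-z},\qquad
 x=t^2=\frac{s}{s-1}.
\]
Replacing $z$ by $z^{-1}$ fixes $s$ and negates $t$. Replacing $z$ by
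$-z$ sends $s$ to $1-s$.

\subsection{Spectral factorization}
We first put Daubechies' solution of~\eqref{eq:filter} in a convenient
form. If $H$ is a solution, then $H(z)H(z^{-1})=M(s)$ for a polynomial
$M$ of degree at most $n$ with $s^N\mid M$ and $M(s)+M(1-s)=1$. Hence
$s^d(1-s)^d$ divides $M'$. Since $M(0)=0$ and $M(1)=1$, we get
\begin{equation}\label{eq:M}
 M'(s)=c\,s^d(1-s)^d,
\end{equation}
and $M(s)=s^NQ(s)$, where
\begin{equation}\label{eq:Q}
 Q(s)=c\sum_{j=0}^{d}\binom{d}{j}\frac{(-s)^j}{N+j}.
\end{equation}
The polynomial $\sum_{j\le d}\binom nj s^{n-j}(1-s)^j$ satisfies the
conditions that determine $M$. So $Q\in\Z[s]$, and
\begin{equation}\label{eq:F}
 Q(s)=(s-1)^dF(x),\qquad F(x)=\sum_{j=0}^{d}(-1)^j\binom nj x^{d-j}.
\end{equation}

Let $s_1,\ldots,s_d$ be the roots of $Q$. We have $Q(0)=c/N$ and
$Q(1)=1$, and the leading coefficient is $\lambda=(-1)^dc/n$. Thus
$\prod s_i=n/N$ and $\prod(1-s_i)=1/\lambda$. By~\eqref{eq:M},
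$Q'(s_i)=c(1-s_i)^d/s_i$. The roots are therefore distinct, and the
discriminant of $Q$ is
\begin{equation}\label{eq:disc}
 \Delta=(-1)^{d(d-1)/2}\lambda^{d-2}\prod_iQ'(s_i)
       =(-1)^{d(d-1)/2}\,c^{d-2}\,nN.
\end{equation}
Put $x_i=s_i/(s_i-1)$, and choose a square root $t_i$ of each $x_i$.

\begin{Prop}\label{prop:filters}
The Daubechies filters of order $N$ are the $2^d$ polynomials
\begin{equation}\label{eq:H}
 H_\eps(z)=2^{-n}(1+z)^N\prod_{i=1}^{d}\bigl((1+z)-\eps_it_i(1-z)\bigr),
 \qquad \eps\in\{\pm1\}^d.
\end{equation}
\end{Prop}
\begin{proof}
Write $H=2^{-N}(1+z)^NL$. Then~\eqref{eq:filter} says that $\deg L\le d$,
$L(1)=1$ and $L(z)L(z^{-1})=Q(s)$. As a function of $z$, the right side
has $2d$ simple zeros. They form the $d$ reciprocal pairs $t=\pm t_i$.
So the solutions $L$ are obtained by choosing one zero from each pair and
normalizing at $z=1$.
\end{proof}

Let $G=\Gal(\Q(t_1,\ldots,t_d)/\Q)$. It acts by signed permutations of
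the $t_i$, so $G\le C_2\wr S_d$. Let $\Gamma$ be its image in $S_d$,
which is the Galois group of $Q$. Let $K\le\{\pm1\}^d$ be the kernel of
$G\to\Gamma$.

\subsection{Ramification}
In lists of cycle lengths, an entry equal to zero is to be omitted.

\begin{Prop}\label{prop:large}
Let $p$ be a prime with $N\le p<2N$, and put $b=p-N$. Then $\Gamma$
contains an element $\sigma_p$ with cycle lengths $b$, $d-b$. If $b>0$,
exactly $b$ of the $s_i$ have valuation $1/b$.
\end{Prop}
\begin{proof}
In~\eqref{eq:Q} we have $v(c)=1$, the binomial coefficients are units,
and $p\mid N+j$ only for $j=b$. So the coefficient of $s^b$ is a unit and
all others have valuation $1$. The Newton polygon has edges of widths $b$
and $d-b$, each of height $1$. These give the orbits of $I_p$, and both
are shorter than $p$.
\end{proof}

Call a prime $q\ge5$ \emph{medium} if $(3q+1)/2\le N\le 2q-1$. For such a
prime put
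\[
 u=2q-N\ge1,\qquad w=n-3q\ge0.
\]
Then $d=u+q+w$ and $u+w<q$.

\begin{Prop}\label{prop:medium}
Let $q$ be medium. Exactly $u$ of the $s_i$ have $q$-adic valuation
$1/u$. Moreover:
\begin{enumerate}
\item[(a)] if $q^2\nmid F(3)$, then $\Gamma$ contains a $q$-cycle;
\item[(b)] if $q^2\mid F(3)$, then $\Gamma$ contains an element $\tau$
with cycle lengths $1$, $q-1$, $u$, $w$.
\end{enumerate}
\end{Prop}
\begin{proof}
Since $q\le d<2q$ and $3q\le n<4q$, we have $v(c)=1$. The multiples of
$q$ among the denominators in~\eqref{eq:Q} are $2q$ and $3q$, at $j=u$
and $j=u+q$. By Lucas' theorem,
\[
 \binom du\equiv\binom d{u+q}\equiv\binom{u+w}{u}\not\equiv0\pmod q.
\]
So for some unit $\gamma$,
\begin{equation}\label{eq:modq}
 Q(s)\equiv -3\gamma\, s^u\left(\frac12-\frac{s^q}{3}\right)
     \equiv\gamma\, s^u\left(s-\frac32\right)^q\pmod q.
\end{equation}
The constant term of $Q$ has valuation $1$, and so does the leading
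coefficient if $w>0$. Hence there is an $I_q$-orbit of $u$ roots with
valuation $1/u$ and, if $w>0$, an orbit of $w$ roots with valuation
$-1/w$. The remaining $q$ roots are congruent to $3/2$.

To separate these, write $M(\frac32+X)=\sum m_kX^k$. By~\eqref{eq:modq},
$v(m_k)\ge1$ for $k<q$ and $v(m_q)=0$. By~\eqref{eq:M},
$m_1=c(-3/4)^d$ has valuation exactly $1$. By~\eqref{eq:F},
$v(m_0)=v(F(3))$.

In case (a) the polygon has an edge from $(0,1)$ to $(q,0)$. The $q$
roots form one orbit, so $\Gamma$ has an element of order $q$. This is a
$q$-cycle because $d<2q$.

In case (b) the polygon has an edge from $(1,1)$ to $(q,0)$. Then $q-1$
of the roots form one orbit and the last is fixed. All orbits of $I_q$
on the $s_i$ are now shorter than $q$, so they are the cycles of a single
element.
\end{proof}

\section{The Galois group}
\subsection{Permutations of the roots}

\begin{Lemma}\label{lem:trans}
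The group $\Gamma$ is transitive.
\end{Lemma}
\begin{proof}
This is contained in~\cite{kkl}, but the present case is short. If
$\Gamma$ had an orbit of length $e<d$, then Proposition~\ref{prop:large}
would force $p-N\in\{e,d-e\}$ for every prime $p$ in $[N,2N)$. For
$N\ge9$ there are three such primes, which is too many. For $N\le7$, one
of $N$ and $2N-1$ is prime. For $N=8$, use $p=11$ and $p=13$.
\end{proof}

Call a medium prime $q$ \emph{good} if $N\le2q-2$, that is, if $u\ge2$.
Then $q-1>d/2$.

\begin{Lemma}\label{lem:good}
Let $q$ be a good prime.
\begin{enumerate}
\item[(i)] If $\Gamma$ has blocks of size $k$ with $1<k<d$, then
$k=2N-3q$, and $k$ is a proper divisor of $3q-2$.
\item[(ii)] If $d=r^2$, then $\Gamma$ is not contained in $S_r\wr S_2$
with its product action.
\end{enumerate}
\end{Lemma}
\begin{proof}
In case (a) of Proposition~\ref{prop:medium}, $\Gamma$ is primitive by
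(B), and (ii) holds because $q$ does not divide $2(r!)^2$. So assume that
$\tau$ exists as in case (b).

(i) The block containing the fixed point of $\tau$ is a union of cycles
of $\tau$. As $k\le d/2$, it misses the cycle of length $q-1$. Thus $k$ is
$1+u$, $1+u+w$ or $1+w$. If $k=1+u=2q-d$, then $k\mid d$ gives $k\mid 2q$,
which is impossible since $3\le k<q$. The number $1+u+w=N-q$ lies
strictly between $d/3$ and $d/2$, so it does not divide $d$. Therefore
$k=1+w=2N-3q$. It divides $2d-k=3q-2$, and is smaller than $q$.

(ii) Here $r\ge3$. Suppose $\tau\in S_r\wr S_2$. If $\tau=(g,h)$ preserves
the two coordinates, then $g$ and $h$ each have a fixed point. Cycles of
$g$ and $h$ of lengths $l$ and $m$ give rise to $\gcd(l,m)$ cycles of
$\tau$. Since $\tau$ has at most four cycles, both $g$ and $h$ must have
cycle lengths $1$, $r-1$. But then $\tau$ has $r+2>4$ cycles.

If $\tau$ exchanges the coordinates, then $\tau^2=(g,h)$ with $g$ and $h$
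conjugate, each having a fixed point. A cycle of $\tau^2$ has length
$\operatorname{lcm}(l,m)$, where $l$ and $m$ are cycle lengths of $g$.
Either $l=m\le r-1$ or $l+m\le r$, so this length is at most $r^2/4$. The
cycles of $\tau$ then have length at most $d/2$, contrary to $q-1>d/2$.
\end{proof}

\begin{Prop}\label{prop:alt}
For every $N$, the group $\Gamma$ contains $A_d$.
\end{Prop}
\begin{proof}
The orders $N\le7$ and $N=9,13,25$ are treated in
Section~\ref{sec:examples}, and we exclude them here.

We first show that $\Gamma$ is primitive. By Lemma~\ref{lem:good}(i),
this holds if there are two good primes, or one good prime $q$ with
$3q-2$ prime. For $N\ge253$, put $y=(N+1)/2\ge127$. There are two primes
in $(y,(14/13)^2y]$, and both are good because $(14/13)^2y\le n/3$.

For smaller $N$, good primes are listed on the left of
Table~\ref{tab:primes}. Each unstarred row has two of them, or one with
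$3q-2$ prime. In the starred rows $N=26,27,28,33,45$, the values of
$2N-3q$ are $1,3,5,9,3$, and none is a divisor of $N-1$ greater than $1$.

This leaves $N=10,14,15,16,34,46$. For $N=14$ the degree $d$ is prime. For
$N=10,16,34,46$, take $p=17,23,47,83$. Then $\sigma_p$ has a cycle of
length $7,7,13,37$ respectively, and (B) applies. For $N=15$,
Table~\ref{tab:polygons} shows that $I_3$ has an orbit of length $9$.
Since $9$ is not a product $lm$ with $l\le2$ and $m\le7$, (B) applies
again.

Next we find a prime $p$ for which $\sigma_p$ has two cycles, the shorter
of length $k\nmid d$. For $N\ge96$, take a prime $p\in(y,14y/13]$ with
$y=(4N-1)/3$. Then $d/3<p-N<d/2$, as required. For $N\le95$, use the right
side of Table~\ref{tab:primes}.

By (M), it remains to exclude the product action. Of the orders under
consideration, only $N=10,14,15,16$ have no good prime (for $N=34$ and
$46$, take $q=19$ and $29$). So Lemma~\ref{lem:good}(ii) handles every
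square $d$ except $d=9$. In that case $k=2$, which is not divisible by
$r=3$.
\end{proof}

\begin{table}[ht]
\begin{tabular}[t]{|c|c|}
\hline
$N$ & good primes \\ \hline
8 & 5\\
11--12 & 7\\
17--19 & 11\\
20--24 & 13\\
26--28 & $17^*$\\
29--32 & 17, 19\\
33 & $19^*$\\
35--44 & 23\\
45 & $29^*$\\
47--55 & 29, 31\\
56--70 & 37\\
71--91 & 47\\
92--120 & 61\\
121--140 & 71\\
141--154 & 83, 89\\
155--190 & 103\\
191--252 & 127\\ \hline
\end{tabular}
\qquad
\begin{tabular}[t]{|c|c|}
\hline
$N$ & $p$ \\ \hline
8 & 11\\
10--12, 14 & 17\\
15--17 & 23\\
18--21 & 29\\
22--24 & 31\\
26--30 & 41\\
31--35 & 47\\
36--44 & 59\\
45--53 & 71\\
54--66 & 89\\
67--80 & 107\\
81--95 & 131\\ \hline
\end{tabular}
\medskip
\caption{Primes used in Proposition~\ref{prop:alt}. On the right,
$\min(p-N,\,2N-1-p)$ is positive and does not divide $N-1$.}
\label{tab:primes}
\end{table}

\subsection{Changes of sign}
Write $\pm1$ for the two constant vectors in $\{\pm1\}^d$. Let $E$ be the
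subgroup of vectors with an even number of minus signs.

\begin{Lemma}\label{lem:square}
Suppose $d\ge5$ and $K\subseteq\{\pm1\}$. Then each $x_i$ is a rational
number times a square in $\Q(x_i)$.
\end{Lemma}
\begin{proof}
The group $K$ fixes the products $\pm t_it_j$, so $\Gamma$ acts on them.
We claim that the stabilizer of the pair $\{1,2\}$ fixes $t_1t_2$. By
Proposition~\ref{prop:alt}, this stabilizer is generated by the elements
$(1\,2)(i\,j)$ with $i,j\ge3$, together with $(1\,2)$ if $\Gamma=S_d$.
Each generator $g$ is an involution, and it fixes some index $k$ because
$d\ge5$. If $g(t_1t_k)=\eta\,t_2t_k$ with $\eta=\pm1$, then
$g(t_2t_k)=\eta\,t_1t_k$. So $g$ fixes the product $t_1t_2x_k$, and the
claim follows.

The orbit of $t_1t_2$ therefore contains exactly one of $\pm t_it_j$ for
each pair $\{i,j\}$. Call it $m_{ij}$. Then
$m_{ij}m_{jk}m_{ik}=\pm x_ix_jx_k$. The sign is the same for all triples,
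since $\Gamma$ permutes them transitively. Replacing the orbit by its
negative if necessary, we may take the sign to be $+$. Now choose the
signs of $t_2,\ldots,t_d$ so that $m_{1j}=t_1t_j$. It follows that
$m_{ij}=t_it_j$ for all pairs.

Hence every $g\in G$ acts by $g(t_i)=\chi(g)\,t_{g(i)}$, with a sign
$\chi(g)$ independent of $i$. Since $\chi$ is a character, there is
$\rho\in\Q^\times$ with $g(\sqrt\rho)=\chi(g)\sqrt\rho$. Then
$t_i/\sqrt\rho$ is fixed by the stabilizer of $x_i$, so it lies in
$\Q(x_i)$.
\end{proof}

\begin{Prop}\label{prop:even}
For every $N$, the group $K$ contains $E$.
\end{Prop}
\begin{proof}
For $d\ge3$ it is enough to find a nonconstant $\eps\in K$. Indeed, choose
three coordinates on which $\eps$ is not constant, and let $\pi\in\Gamma$
permute them cyclically. Then $\eps\cdot\pi(\eps)\in K$ has exactly two
minus signs, and its conjugates generate $E$. The orders $N\le5$ are
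treated in Section~\ref{sec:examples}, so let $N\ge6$.

We claim that there are a prime and an even number $e>0$ such that exactly
$e$ of the $s_i$ have valuation $1/e$. For odd $N$, take any prime
$p\in(N,2N)$ and $e=p-N$, by Proposition~\ref{prop:large}. For even $N$
with a medium prime $q$, take $e=2q-N$, by Proposition~\ref{prop:medium}.
The proof of Proposition~\ref{prop:alt} shows that this leaves only
$N=6,10,14,16$. For these, Table~\ref{tab:polygons} gives $e=2,6,10,2$ at
the primes $2,2,5,3$.

Let $s_i$ be one of these $e$ roots. Then $v(x_i)=1/e$, and the value
group of $\Q(x_i)=\Q(s_i)$ is $\frac1e\Z$. As $e$ is even, a rational
number times a square in this field has valuation in $\frac2e\Z$. So $x_i$
is not of that form, and Lemma~\ref{lem:square} gives
$K\not\subseteq\{\pm1\}$.
\end{proof}

\begin{Thm}\label{thm:group}
Let $N\ge2$. If $N$ and $2N-1$ are both squares, then $G=C_2\wr A_{N-1}$.
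Otherwise $G=C_2\wr S_{N-1}$.
\end{Thm}
\begin{proof}
We first show that $K=\{\pm1\}^d$. If not, then $K=E$, and $t_1\cdots t_d$
lies in the splitting field of $Q$. By~\eqref{eq:F}, its square is
$B=\binom nd=c/N$. By Proposition~\ref{prop:alt}, the only possible
quadratic subfield of that splitting field is $\Q(\sqrt\Delta)$. So $B$ or
$B\Delta$ is a rational square.

A prime in $(N,2N)$ divides $B$ exactly once, so $B$ is not a square.
By~\eqref{eq:disc}, $B\Delta=\pm c^{d-1}n$. For odd $d$ this is $\pm n$
times a square, and $n\equiv3\pmod4$. For even $d$ it is $\pm\binom{2d}d$
times a square, and a prime in $(d,2d]$ divides $\binom{2d}d$ exactly
once. Hence $B\Delta$ is not a square either, and $G=C_2\wr\Gamma$.

It remains to decide when $\Delta$ is a square, and we may assume $d\ge2$.
For odd $d$, it is $\pm N\binom{2d}d$ times a square. A prime in $(d,2d]$
divides this number exactly once, as $N$ is even and at least $4$. For
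even $d$, it is $(-1)^{d/2}nN$ times a square. Since $n$ and $N$ are
coprime, this can be a square only if both are squares. Conversely, if
both are squares, then $n\equiv1\pmod4$. So $N$ is an odd square,
$8\mid d$, and $\Delta$ is a square.
\end{proof}

\subsection{The coefficients}

\begin{Thm}\label{thm:coeff}
The Daubechies filters of order $N$ form a single orbit under
$\Gal(\overline\Q/\Q)$. Let $h_j$ be any coefficient of any one of them.
\begin{enumerate}
\item[(i)] The number $h_j$ has degree $2^{N-1}$, and $\Q(h_j)$ contains
all the other coefficients of the same filter.
\item[(ii)] The minimal polynomial of $h_j$ has Galois group $G$.
\item[(iii)] The number $h_j$, or equivalently $\sqrt2\,h_j$, is
expressible by radicals if and only if $N\le5$. It is expressible by
square roots if and only if $N\le3$.
\end{enumerate}
\end{Thm}
\begin{proof}
By Theorem~\ref{thm:group}, every $\delta\in\{\pm1\}^d$ belongs to $G$,
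and it sends $H_\eps$ to $H_{\delta\eps}$. This proves the first
statement.

Let $h_j(\eps)$ be the coefficient of $z^j$ in $H_\eps$, where
$0\le j\le n$. The right side of~\eqref{eq:H} has degree one in each
$\eps_i$, and the coefficient of $z^j$ in $(1-z)(1+z)^{n-1}$ is
$\binom nj(n-2j)/n$. Averaging over signs therefore gives
\begin{equation}\label{eq:average}
 2^{-d}\sum_{\delta\in\{\pm1\}^d}\delta_i\,h_j(\delta\eps)
   =-2^{-n}\binom nj\frac{n-2j}{n}\,\eps_it_i.
\end{equation}
The rational factor on the right is nonzero, because $n$ is odd.

Suppose $h_j(\eps)=h_j(\eps')$. Applying $\delta\in G$ gives
$h_j(\delta\eps)=h_j(\delta\eps')$ for all $\delta$, and
then~\eqref{eq:average} gives $\eps=\eps'$. So $h_j(\eps)$ has exactly
$2^d$ conjugates, and an automorphism that fixes it fixes $H_\eps$. This
is (i). By~\eqref{eq:average}, the conjugates generate
$\Q(t_1,\ldots,t_d)$, which is (ii). Finally, $G$ is solvable exactly when
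$d\le4$, and is a $2$-group exactly when $d\le2$.
\end{proof}

\begin{Remark}
The equations~\eqref{eq:filter} generate a maximal ideal of
$\Q[h_0,\ldots,h_n]$. The linear ones cut out an affine space of dimension
$d$. On this space the last condition amounts to $d$ quadratic equations,
since it holds automatically at $z=1$. By B\'ezout's theorem the $2^d$
solutions are simple, and we have seen that they are conjugate. By (i),
every reduced lexicographic Gr\"obner basis consists of one irreducible
polynomial of degree $2^{N-1}$ in the last variable, together with
polynomial expressions for the other variables in terms of it.
\end{Remark}

\begin{Remark}
For $N\ge6$ the subgroup $E\rtimes A_d$ of $G$ is perfect, and it is
transitive on the numbers $\pm t_i$. So $z^dQ(s)$, as a polynomial in $z$,
stays irreducible over every solvable extension of $\Q$. Biorthogonal
filter pairs are obtained in~\cite{cdf} by dividing the zeros of $M$
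between two filters. Unless one filter receives all the zeros of $Q$, as
in the spline case, each filter has a coefficient that is not expressible
by radicals.
\end{Remark}

\section{Examples}\label{sec:examples}
These examples complete the proofs of Propositions~\ref{prop:alt}
and~\ref{prop:even}. From Section~3 they use only Lemma~\ref{lem:trans}.
The polygons in Table~\ref{tab:polygons} are read off from the numbers
$\binom dj/(N+j)$.

\begin{table}[ht]
\begin{tabular}{|c|c|l|}
\hline
$N$ & prime & vertices \\ \hline
5 & 3 & $(0,0),\ (1,-1),\ (4,-2)$\\
6 & 2 & $(0,-1),\ (2,-2),\ (4,-1),\ (5,0)$\\
6 & 3 & $(0,-1),\ (3,-2),\ (5,0)$\\
10 & 2 & $(0,-1),\ (6,-2),\ (8,-1),\ (9,0)$\\
13 & 2 & $(0,0),\ (3,-2),\ (11,-1),\ (12,0)$\\
14 & 5 & $(0,0),\ (1,-1),\ (11,-2),\ (13,0)$\\
15 & 3 & $(0,-1),\ (3,-2),\ (12,-3),\ (14,0)$\\
16 & 3 & $(0,0),\ (2,-1),\ (11,-2),\ (15,0)$\\ \hline
\end{tabular}
\medskip
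\caption{Some Newton polygons of $Q/c$.}
\label{tab:polygons}
\end{table}

\begin{Example}[Orders 2 and 3]
Here $A_d$ is trivial. For $N=2$ so is $E$. We have $t_1^2=3$,
and~\eqref{eq:H} gives the familiar $h_0=(1\pm\sqrt3)/8$.

For $N=3$, the polynomial $F(t^2)=t^4-5t^2+10$ is Eisenstein at $5$. So $G$
contains a $4$-cycle on the $\pm t_i$. Its square is $-1$, which generates
$E$. With suitable signs, $t_1t_2=\sqrt{10}$ and
$t_1+t_2=\sqrt{5+2\sqrt{10}}$. These are the radicals in Daubechies'
formula.
\end{Example}

\begin{Example}[Order 4]
A transitive group of degree $3$ contains $A_3$. We have
\[
 F(x)=x^3-7x^2+21x-35\equiv(x-2)(x^2+8x+11)\pmod{13}.
\]
The quadratic factor is irreducible, and $11$ is not a square modulo $13$.
So a Frobenius element at $13$ fixes $x_1$, exchanges $x_2$ and $x_3$, and
negates $t_2t_3$. Its square is the nonconstant element $(1,-1,-1)$ of
$K$.
\end{Example}

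\begin{Example}[Order 5]
By Table~\ref{tab:polygons}, $I_3$ has an orbit of length $3$. Together
with transitivity this gives $12\mid\#\Gamma$, so $\Gamma\supseteq A_4$.

At $p=7$, two roots $s_1,s_2$ have valuation $1/2$ and the other two have
valuation $-1/2$. Let $\sigma$ generate the image of $I_7$ in $G$. It is a
$4$-cycle on $\pm t_1,\pm t_2$, which have valuation $1/4$. It preserves
the residues of $t_3$ and $t_4$, which are $\pm1$. Hence
$\sigma^2=(-1,-1,1,1)$ is a nonconstant element of $K$.
\end{Example}

\begin{Example}[Orders 6 and 7]
For $N=6$, the group $\Gamma$ has prime degree $5$, and $I_3$ has an orbit
of length $3$. So $\Gamma$ contains a $3$-cycle, and $\Gamma\supseteq A_5$
by (J). This is the first order with no formula by radicals.

For $N=7$, the factorization of $F$ into irreducibles modulo $5$ is
\[
 F(x)\equiv(x-2)(x^5+4x^4+x^3+x^2+2x+2).
\]
To check the quintic, note that it has no root, and that Frobenius is an
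even permutation because $\Delta=-91c^4$ is a nonzero square modulo $5$.
So $\Gamma$ contains a $5$-cycle and is primitive. A primitive group of
degree $6$ not containing $A_6$ lies in $\PGL_2(5)$, where elements of
order $4$ fix two points. But $\sigma_{11}$ has cycle lengths $4$, $2$.
Hence $\Gamma\supseteq A_6$.
\end{Example}

\begin{Example}[Orders 9 and 25]
For $N=9$ the prime $5$ is medium, and $F(3)=6340\equiv15\pmod{25}$. For
$N=25$ the prime $13$ is medium, and
\[
 F(3)=16039426479336\equiv26\pmod{169}.
\]
By Proposition~\ref{prop:medium}(a), $\Gamma$ contains a $5$-cycle in
degree $8$ and a $13$-cycle in degree $24$. In both cases
$\Gamma\supseteq A_d$, by (B) and (J). Order $25$ is the first exceptional
order in Theorem~\ref{thm:group}.
\end{Example}

\begin{Example}[Order 13]
The prime $7$ is medium, and $F(3)=1337896=7^2\cdot27304$. So case (b) of
Proposition~\ref{prop:medium} does occur, and $\tau$ has cycle lengths
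$1$, $6$, $1$, $4$. By Table~\ref{tab:polygons}, $I_2$ has orbits of
lengths $1$, $3$, $8$. If $\Gamma$ were not doubly transitive, these would
be the orbit lengths of every point stabilizer. That is impossible, since
$\tau$ fixes a point and no union of its other cycles has size $3$. So
$\Gamma$ is primitive. As $\tau^6$ is a product of two disjoint
transpositions, (J) gives $\Gamma\supseteq A_{12}$.
\end{Example}

\begin{thebibliography}{99}

\bibitem{chyzak}
F.~Chyzak, P.~Paule, O.~Scherzer, A.~Schoisswohl and B.~Zimmermann,
The construction of orthonormal wavelets using symbolic methods and a
matrix analytical approach for wavelets on the interval,
\emph{Experiment. Math.} 10 (2001), 67--86.

\bibitem{cdf}
A.~Cohen, I.~Daubechies and J.-C.~Feauveau,
Biorthogonal bases of compactly supported wavelets,
\emph{Comm. Pure Appl. Math.} 45 (1992), 485--560.

\bibitem{coleman}
R.~F.~Coleman,
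On the Galois groups of the exponential Taylor polynomials,
\emph{Enseign. Math.} 33 (1987), 183--189.

\bibitem{daub88}
I.~Daubechies,
Orthonormal bases of compactly supported wavelets,
\emph{Comm. Pure Appl. Math.} 41 (1988), 909--996.

\bibitem{daub92}
I.~Daubechies,
\emph{Ten Lectures on Wavelets}, SIAM, Philadelphia, 1992.

\bibitem{dm}
J.~D.~Dixon and B.~Mortimer,
\emph{Permutation Groups}, Springer, New York, 1996.

\bibitem{fkp}
M.~Filaseta, A.~Kumchev and D.~V.~Pasechnik,
On the irreducibility of a truncated binomial expansion,
\emph{Rocky Mountain J. Math.} 37 (2007), 455--464.

\bibitem{fm}
M.~Filaseta and R.~Moy,
On the Galois group over $\Q$ of a truncated binomial expansion,
\emph{Colloq. Math.} 154 (2018), 295--308.

\bibitem{kkl}
S.~K.~Khanduja, R.~Khassa and S.~Laishram,
Some irreducibility results for truncated binomial expansions,
\emph{J. Number Theory} 131 (2011), 300--308.

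\bibitem{kt}
B.~Klahn and M.~Technau,
Galois groups of $\binom n0+\binom n1X+\cdots+\binom n6X^6$,
\emph{Int. J. Number Theory} 19 (2023).

\bibitem{klapp}
A.~Klappenecker,
On algebraic properties of selfreciprocal polynomials and of Daubechies
filters of low order,
\emph{Proc. IEEE Int. Symp. Information Theory}, Ulm, 1997.

\bibitem{mueller}
P.~M\"uller,
Permutation groups with a cyclic two-orbits subgroup and monodromy groups
of Laurent polynomials,
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 12 (2013), 369--438.

\bibitem{ram}
S.~Ramanujan,
A proof of Bertrand's postulate,
\emph{J. Indian Math. Soc.} 11 (1919), 181--182.

\bibitem{rw}
H.~Rohrbach and J.~Weis,
Zum finiten Fall des Bertrandschen Postulats,
\emph{J. Reine Angew. Math.} 214/215 (1964), 432--440.

\bibitem{shann}
W.-C.~Shann and C.-C.~Yen,
On the exact values of orthonormal scaling coefficients of lengths 8 and
10, \emph{Appl. Comput. Harmon. Anal.} 6 (1999), 109--112.

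\end{thebibliography}
\end{document}
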